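\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}

\title[Short proofs for maximal curves without automorphisms]
      {Short proofs for maximal curves without automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartoli, Borges, Timpanella and Zini found maximal curves with no nontrivial
geometric automorphism in every positive characteristic. They also showed
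that, in each odd characteristic, infinitely many of these curves are
subcovers but not Galois subcovers of the Hermitian curve. We give shorter
proofs of their four main theorems, under the same hypotheses. Rigidity is
reduced to a count of Artin--Schreier classes. Maximality and the Hermitian
covering follow from one polynomial identity. To exclude a Galois covering,
we extend the gonal pencil to a pencil of plane curves of small degree and
restrict it to the tangent lines of the Hermitian curve. This forces the
Galois group to fix a point. The proof uses neither the classification of
the subgroups of $\mathrm{PGU}(3,q)$ nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and write $\K=\overline{\F}_p$. An affine equation always
stands for its nonsingular projective model, and automorphisms are taken
over $\K$. If $q$ is a power of $p$, a curve of genus $g$ over $\F_{q^2}$ is
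maximal when it has $q^2+1+2gq$ rational points. The Hermitian curve
\[
 \HH_q:\qquad Y^q+Y=X^{q+1}
\]
is maximal, and so is every curve that it covers over $\F_{q^2}$
\cite[Proposition~6]{Lachaud}.

The classical maximal curves have many automorphisms. Borges and Reis
\cite{BR} gave a family of unbounded genus with automorphism group of order
two, and Bartoli, Borges, Timpanella and Zini \cite{BBTZ} reached the trivial
group. The four theorems below are the main results of \cite{BBTZ}. Our
purpose is to simplify their proofs.

Let $r>2$ be a power of $p$, and let
\[
 R(X)=\sum_{j=0}^{h}B_jX^{r^j}\in\K[X],\qquad h\ge1,\quad B_0B_h\ne0.
\]
The construction starts from the additive curve
\[
 \W_R:\qquad y^r-y=xR(x);
\]
see \cite{vdGvdV,BouwEtAl} for curves of this type. Put $D=2(r-1)$ if $r$ is
odd and $B_j=0$ for all odd $j$, and $D=r-1$ otherwise. Put also
$\epsilon=\gcd(2,D)$. The maps $(x,y)\mapsto(ax,a^2y)$ with $a^D=1$ form a
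group $C_D$ of automorphisms of $\W_R$, and $u=x^D$ is a function on
\[
 \X_R=\W_R/C_D.
\]

\begin{theorem}\label{thm:rigidity}
If $D>\epsilon$ and $g(\X_R)>(r-1)^2$, then $\Aut_\K(\X_R)=1$. In this case
$\X_R$ has gonality $r$, and its functions of degree $r$ are exactly the
M\"obius transforms of $u$.
\end{theorem}

The maximal examples come from the polynomials
\begin{equation}\label{eq:Rat}
 R_{\alpha,t}(X)=\alpha^2tX+
 \sum_{j=1}^{m-1}\alpha^{r^j+1}(t^{r^j}+t)X^{r^j},
\end{equation}
where $q=r^m$, $\alpha,t\in\F_{q^2}^\ast$ and $t^q=-t$.

\begin{theorem}\label{thm:maximal}
Suppose that $r>3$, $m\ge4$ and $t^r+t\ne0$. Then
\[
 \X_{\alpha,t}:\qquad u^2z^r-z=\alpha^2t+
 \sum_{j=1}^{m-1}\alpha^{r^j+1}(t^{r^j}+t)u^{(r^j-1)/(r-1)}
\]
is an $\F_{q^2}$-maximal curve with trivial automorphism group. It has genus
$(r^{m-1}-1)/2$ for odd $p$, and $r^{m-1}/2$ for $p=2$.
\end{theorem}

\begin{theorem}\label{thm:prime-field}
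For $n\ge2$, the following curves over $\F_p$ have trivial automorphism
group.
\begin{enumerate}[\upshape (i)]
\item For $p=2$, the curve
\[
 \X_{2,n}:\qquad u^2v^4+v
 =1+\sum_{\substack{1\le j\le3n-1\\3\nmid j}}u^{(4^j-1)/3}.
\]
It has genus $2^{6n-3}$ and is maximal over $\F_{2^{12n}}$.
\item For odd $p$, the curve
\[
 \X_{p,n}:\qquad uv^p+v=-1-2\sum_{i=1}^{n}u^{(p^{2i}-1)/(2(p-1))}.
\]
It has genus $(p^{2n}-1)/4$ and is maximal over $\F_{p^{4n+2}}$.
\end{enumerate}
\end{theorem}

Ma and Wang \cite{MaWang} found a subcover of $\HH_{27}$ of genus two which
is not a Galois subcover. The last theorem extends their example to infinite
families.

\begin{theorem}\label{thm:nongalois}
Let $p$ be odd, $n\ge2$ and $q=p^{2n+1}$. Then $\HH_q$ covers $\X_{p,n}$
over $\F_{q^2}$, but no quotient $\HH_q/G$ with $G\le\Aut_\K(\HH_q)$ is
$\K$-isomorphic to $\X_{p,n}$.
\end{theorem}

For Theorem~\ref{thm:rigidity} we keep the outline of \cite{BBTZ}: the
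Castelnuovo--Severi inequality makes the pencil $u$ unique, and automorphisms
then lift to $\W_R$. The subgroup argument used there is replaced by a look
at one fibre of $u$, and the explicit description of the lifts by the
pigeonhole principle. Maximality and the Hermitian covering are derived in
\cite{BBTZ} from a point count by quadratic forms and from the covering
theorem of \c{C}ak\c{c}ak and \"Ozbudak \cite{CO}. We write down the covering
in closed form, which gives both statements at once.

The largest saving is in Theorem~\ref{thm:nongalois}. Its proof in
\cite{BBTZ} runs through the maximal subgroups of $\mathrm{PGU}(3,q)$. It
also uses Dickson's classification, genus formulas for several families of
quotients, Zsigmondy's theorem and a MAGMA computation. We argue in the plane
instead. If $\X_{p,n}=\HH_q/G$, then $u=A/B$ for two forms of degree less
than $2p^2+p$. The differential $du$ vanishes to high order at the poles of
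$u$, and we deduce that the tangent lines at these poles divide $B$. Thus $G$
has a very short orbit, which turns out to be a single point. Counting the
zeros of $du$ then contradicts the genus formula for a point stabilizer.

That genus formula is due to Garcia, Stichtenoth and Xing \cite{GSX}. The
description of pencils of small degree on a plane curve is also known; see
Greco and Raciti \cite{GR}, Coppens and Kato \cite{CK}, and
\cite[Section~4]{DK}. We include proofs of both. Bounding $|G|$ and the
different by Riemann--Hurwitz is the usual first step in such problems
\cite{DM,MZ}, and the use of $\Aut_\K(\X_{p,n})=1$ to exclude an invariant
secant line is taken from \cite{BBTZ}.

Sections~\ref{sec:quotient} and~\ref{sec:rigidity} prove
Theorem~\ref{thm:rigidity}. The covering is constructed in
Section~\ref{sec:covering} and applied to the maximal families in
Section~\ref{sec:families}. Section~\ref{sec:galois} proves
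Theorem~\ref{thm:nongalois}.

\section{The scalar quotient}
\label{sec:quotient}

Put $f(x)=xR(x)$, $L=\K(\W_R)$ and $F=\K(\X_R)$. Since $p\nmid\deg f$, the
extension $L/\K(x)$ is Galois with group $(\F_r,+)$, totally ramified at
infinity and unramified elsewhere, and $2g(\W_R)=(r-1)r^h$
\cite[Proposition~6.4.1]{Stichtenoth}.

For $j\ge1$, the integer $(r^j-1)/(r-1)$ is even exactly when $r$ is odd and
$j$ is even. Hence $D$ is the greatest common divisor of $2(r-1)$ and of the
numbers $r^j-1$ with $B_j\ne0$. Let $a\in\K^\ast$. The identity $f(ax)=cf(x)$
means that $c=a^2$ and that $a^{r^j-1}=1$ whenever $B_j\ne0$. Therefore
\begin{equation}\label{eq:D}
 f(ax)\in\F_r\,f(x)\quad\Longleftrightarrow\quad a^D=1.
\end{equation}
In particular $C_D$ does act on $\W_R$.

\begin{proposition}\label{prop:quotient}
Put $z=y/x^2$ and $\kappa=D/\epsilon$. Then $F=\K(u,z)$ has degree $r$ over
$\K(u)$, and
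\begin{equation}\label{eq:model}
 u^{2(r-1)/D}z^r-z=\sum_{B_j\ne0}B_ju^{(r^j-1)/D}.
\end{equation}
The morphism $u$ is unramified outside its zeros and poles, and
\begin{equation}\label{eq:divu}
 \dv(u)=P_0+\kappa E-rP_\infty,
\end{equation}
where $E$ is a sum of $(r-1)/\kappa$ distinct points other than $P_0$ and
$P_\infty$. Finally,
\begin{equation}\label{eq:genus}
 g(\X_R)=\frac{(r-1)(r^h+1-\epsilon)}{2D}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\K(u,z)\subseteq F$, and $L=\K(u,z)(x)$ has degree at most
$D=[L:F]$ over $\K(u,z)$. So $F=\K(u,z)$, and $[F:\K(u)]=rD/D=r$. Dividing
the equation of $\W_R$ by $x^2$ gives \eqref{eq:model}.

On $\W_R$, the function $u$ has ramification index $rD$ at infinity, $D$ at
the points $(0,b)$ with $b\in\F_r$, and $1$ elsewhere. The stabilizer in
$C_D$ has order $D$ at infinity and at $(0,0)$, and order $\epsilon$ at the
other points $(0,b)$. This gives the ramification of $u$ on $\X_R$.
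Formula \eqref{eq:genus} is the Riemann--Hurwitz formula
\[
 (r-1)r^h-2=D(2g(\X_R)-2)+2(D-1)+(r-1)(\epsilon-1).\qedhere
\]
\end{proof}

\section{Automorphisms of the quotient}
\label{sec:rigidity}

We use the Castelnuovo--Severi inequality in the following form: a function
field generated by two functions of degrees $d_1$ and $d_2$ has genus at most
$(d_1-1)(d_2-1)$ \cite[Corollary~3.11.4]{Stichtenoth}.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Suppose that $u$ factors as $\X_R\xrightarrow{\psi}\mathcal Y\to\PP^1$. The
second map is unramified at $\psi(P_0)$. So the fibre of $\psi$ through $P_0$
consists of $P_0$, with index $1$, and of some points of $E$, each with index
$\kappa\ge(r-1)/2$. Thus $\deg\psi=1$ or $\deg\psi>r/2$. As $\deg\psi$
divides $r$, no field lies strictly between $\K(u)$ and $F$.

A function $v\notin\K(u)$ of degree at most $r$ would therefore give
$F=\K(u,v)$ and $g(\X_R)\le(r-1)^2$. Hence every nonconstant function of
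degree at most $r$ lies in $\K(u)$, and is then a M\"obius transform of $u$.
This proves the second assertion.

Let $\sigma\in\Aut_\K(\X_R)$. By what we have just shown, $\sigma$ permutes
the fibres of $u$ and preserves ramification indices. Since $1<\kappa<r$, it
fixes $P_\infty$, $E$ and $P_0$. Thus $\sigma(u)=a^Du$ for some
$a\in\K^\ast$. The minimal polynomial of $x$ over $F$ is $T^D-u$, so $\sigma$
extends to $L$ by $x\mapsto ax$.

Consider the $r+1$ polynomials $f(ax)$ and $cf(x)$, $c\in\F_r$. Each has the
form $w^r-w$ with $w\in L$, namely $w=\sigma(y)$ or $w=cy$. Writing
$\wp(w)=w^p-w$, we have $w^r-w=\wp(w+w^p+\dots+w^{r/p})$, so they all lie in
$\wp(L)$. By Artin--Schreier theory, the group
$(\K(x)\cap\wp(L))/\wp(\K(x))$ has order $[L:\K(x)]=r$. Hence two of our
polynomials differ by $\wp(w)$ for some $w\in\K(x)$, and $w$ must be a
polynomial.

The difference involves only monomials $x^{r^j+1}$. If $w$ were nonconstant,
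$p\deg w=r^j+1$ would force $p=2$ and $\deg w=1$, and then $\wp(w)$ would
involve the monomial $x$. So the difference is constant, hence zero. Since
the $cf(x)$ are distinct, $f(ax)\in\F_rf(x)$, and \eqref{eq:D} gives $a^D=1$.
Now $\sigma$ fixes $P_0$ and the local parameter $u$ at $P_0$, so $\sigma=1$.
\end{proof}

\section{An explicit Hermitian covering}
\label{sec:covering}

All the arithmetic we need is contained in the next statement.

\begin{proposition}\label{prop:covering}
Let $R=R_{\alpha,t}$ be as in \eqref{eq:Rat}, with $\deg R>1$. Then $\HH_q$
covers $\W_R$ and the curve \eqref{eq:model} over $\F_{q^2}$. In particular,
both curves are $\F_{q^2}$-maximal.
\end{proposition}

\begin{proof}
Since $xR_{\alpha,t}(x)=\alpha xR_{1,t}(\alpha x)$, it suffices to cover
$\W_R$ when $\alpha=1$. Write $\Delta w=w^r-w$ and
$T(w)=w+w^r+\dots+w^{r^{m-1}}$. In $\F_{q^2}(\HH_q)$ put
\[
 x=\Delta X,\qquad y=X\,T(tx)-T(t\,\Delta Y).
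\]
For every $w$ we have $\Delta T(tw)=(tw)^q-tw=-t(w^q+w)$. Hence
\begin{align*}
 \Delta\bigl(X\,T(tx)\bigr)&=x\,T(tx)-tX^r(x^q+x),\\
 -\Delta T(t\,\Delta Y)&=t\,\Delta(X^{q+1})=t(X^rx^q+xX^q).
\end{align*}
Adding, and using $X^q-X^r=T(x)-x$, we obtain
\[
 y^r-y=x\bigl(T(tx)+tT(x)-tx\bigr)=xR_{1,t}(x).\qedhere
\]
\end{proof}

\section{The maximal families}
\label{sec:families}

It remains to choose the parameters, which we do essentially as in
\cite{BBTZ}.

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Take $R=R_{\alpha,t}$. Then $B_0B_1\ne0$, so $D=r-1>2\ge\epsilon$. If
$B_{m-1}=0$, then $0=(t^{r^{m-1}}+t)^r=t^r-t$. This gives $t=t^q=-t$ and
$t^r+t=0$, which is excluded. So $h=m-1$. Now \eqref{eq:model} is the
equation of $\X_{\alpha,t}$, and \eqref{eq:genus} is the stated genus. The
latter is at least $(r^3-1)/2>(r-1)^2$. Theorem~\ref{thm:rigidity} and
Proposition~\ref{prop:covering} complete the proof.
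\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime-field}]
(i) Take $r=4$, $m=3n$, and let $\alpha=t\in\F_{64}\subseteq\F_q$ have order
$9$. Then $\omega=t^3$ generates $\F_4^\ast$ and $t^{4^j}=\omega^jt$, so
Theorem~\ref{thm:maximal} applies. Here $B_0=\omega$, while for
$1\le j<3n$ the coefficient $B_j=\omega(\omega^{2j}+\omega^j)$ equals $0$ if
$3\mid j$ and $\omega$ otherwise. The substitution $z=\omega v$ turns
$\X_{t,t}$ into $\X_{2,n}$.

(ii) Take $r=p$, $m=2n+1$, $\alpha=1$, and $t\in\F_{p^2}^\ast$ with
$t^p=-t$. Then $t^q=-t$ and
\[
 R_{1,t}(X)=t\Bigl(X+2\sum_{i=1}^nX^{p^{2i}}\Bigr),
 \qquad D=2(p-1)>\epsilon=2.
\]
The substitution $z=tv$ turns \eqref{eq:model} into the equation of
$\X_{p,n}$. By \eqref{eq:genus} the genus is $(p^{2n}-1)/4>(p-1)^2$. Again
Theorem~\ref{thm:rigidity} and Proposition~\ref{prop:covering} apply.
\end{proof}

\section{Galois coverings}
\label{sec:galois}

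From now on $p$ is odd, $m=2n+1\ge5$ and $q=p^m$. A point is called rational
if it is defined over $\F_{q^2}$. The curve $\HH_q$ is a nonsingular plane
curve of degree $q+1$, with one point $Q_\infty=(0:1:0)$ at infinity. We use
the following standard facts; see \cite[Section~6.4]{Stichtenoth},
\cite[Section~12.3]{HKT} and \cite[Section~2]{GSX}.

\begin{enumerate}[\upshape (H1)]
\item The tangent line $T_Q$ at $Q$ cuts the divisor $qQ+Q'$, where $Q'$ is
the image of $Q$ under the $q^2$-Frobenius map. In particular, distinct
points have distinct tangents.
\item One has $\dv(dX)=(q+1)(q-2)Q_\infty$. The monomials $X^aY^b$ with
$a\ge0$ and $0\le b<q$ form a basis of the functions regular outside
$Q_\infty$. Their pole orders $aq+b(q+1)$ are distinct.
\item The group $\Aut_\K(\HH_q)=\mathrm{PGU}(3,q)$ consists of projectivities
defined over $\F_{q^2}$, and is transitive on the rational points of $\HH_q$.
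The stabilizer of $Q_\infty$ consists of the maps
\[
 [\lambda,b,c]:(X,Y)\longmapsto
 (\lambda X+b,\ \lambda^{q+1}Y+\lambda b^qX+c)
\]
with $\lambda,b,c\in\F_{q^2}$, $\lambda\ne0$ and $c^q+c=b^{q+1}$.
\item The stabilizer of a nonrational point $Q$ has order dividing $q^2-q+1$.
Its nontrivial elements fix only $Q$, $Q'$ and $Q''$.
\end{enumerate}

No classification of subgroups is hidden in (H4). By (H1), the points
$Q,Q',Q''$ form a triangle, and an element $\sigma\ne1$ fixing $Q$ is
$\operatorname{diag}(1,\beta,\gamma)$ with respect to it. A fourth fixed
point would make one side the unique line fixed pointwise by $\sigma$, but no
side is Frobenius-stable. In particular $Q'''=Q$. The contacts of order $q$
at $Q$ and $Q'$ give $\gamma=\beta^q$ and $1/\beta=(\gamma/\beta)^q$, so
$\beta^{q^2-q+1}=1$.

Let $S$ be a group of automorphisms fixing $Q_\infty$, and put
\[
 U=\{[1,b,c]\in S\},\quad V=\{b:[1,b,c]\in U\},\quad
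 Z=\{c:[1,0,c]\in U\}.
\]
By the Schur--Zassenhaus theorem we may assume, after conjugation, that
$S=U\rtimes\{[\lambda,0,0]:\lambda^a=1\}$ for some divisor $a$ of $q^2-1$.
Write
\begin{equation}\label{eq:data}
 |V|=p^j,\quad |Z|=p^k,\quad d=\gcd(a,q+1),\quad \rho=(d-1)p^j.
\end{equation}
Then $|U|=p^{j+k}$ and $|S|=a|U|$. The first lemma is essentially contained
in \cite{GSX}.

\begin{lemma}\label{lem:stabilizer}
With this notation, the following hold.
\begin{enumerate}[\upshape (i)]
\item The integer $a$ divides $p^j-1$. The group $U$ acts freely on the
affine points of $\HH_q$, and $S$ acts freely on those with $X\notin V$.
\item The different of $\HH_q\to\HH_q/S$ has exponent $|S|+|U|-2+q(p^k-1)$ at
$Q_\infty$. Its affine part has degree at least $\rho q$.
\item $2g(\HH_q/S)\,|S|=(q-p^k)(q-\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda^a=1$, conjugation by $[\lambda,0,0]$ shows that $V$ is a vector
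space over $\F_p(\lambda)$, and $Z$ one over $\F_p(\lambda^{q+1})$. Hence
$a\mid p^j-1$. If a nontrivial $[\lambda,b,c]\in S$ fixes an affine point,
then $\lambda\ne1$ and $X=b/(1-\lambda)\in V$. This proves (i).

The function $\pi=X/Y$ is a local parameter at $Q_\infty$. For
$\sigma=[\lambda,b,c]\ne1$, the order of $\sigma(\pi)-\pi$ is $1$ if
$\lambda\ne1$, is $2$ if $\lambda=1$ and $b\ne0$, and is $q+2$ otherwise.
Hilbert's different formula gives the exponent at $Q_\infty$.

The $p^j$ lines $X=b$, $b\in V$, are permuted transitively by $U$. An affine
point $(0,Y)$ is fixed by one element of $S$ for each $\lambda$ with
$\lambda^a=1$ and $(1-\lambda^{q+1})Y\in Z$. Its stabilizer thus has order
$a$ if $Y\in Z$, and $d$ otherwise. So the affine part of the different has
degree
\[
 p^j\bigl(p^k(a-1)+(q-p^k)(d-1)\bigr)=|S|-|U|+\rho(q-p^k).
\]
The left side is at least $\rho q$ because $a\ge d$. Riemann--Hurwitz now
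gives (iii).
\end{proof}

The second lemma is the known result on pencils; compare \cite{GR,CK}.

\begin{lemma}\label{lem:pencil}
Let $\mathcal C$ be a nonsingular plane curve of degree $M$, and let
$0<\tau\le M/3$. A nonconstant function $u$ on $\mathcal C$ of degree
$N<\tau(M-\tau)$ is a ratio $A/B$ of coprime forms of some degree
$\ell<\tau$, and $\ell(M-\ell)\le N$.
\end{lemma}

\begin{proof}
Vanishing on the polar divisor $(u)_\infty$ imposes at most $N$ linear
conditions on forms of a given degree. Let $B\ne0$ be a form of least degree
$\ell$ satisfying them. The forms of degree $\ell-1$ have dimension
$\ell(\ell+1)/2$, so $\ell^2<2N<(M-\tau)^2$. Thus $\ell<M-\tau$, and $B$ cuts
on $\mathcal C$ a divisor $(u)_\infty+E'$ with $E'\ge0$.

The curves of degree $\ell$ cut a complete linear series on $\mathcal C$, so
$u=A/B$ for a form $A$ of degree $\ell$. By minimality, $A$ and $B$ are
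coprime. Both vanish on $E'$, so B\'ezout's theorem gives
$\ell M-N=\deg E'\le\ell^2$. Hence $\ell(M-\ell)\le N<\tau(M-\tau)$. Together
with $\ell<M-\tau$, this implies $\ell<\tau$.
\end{proof}

For the covering of Proposition~\ref{prop:covering}, the function
$u=(X^p-X)^{2(p-1)}$ has a single pole on $\HH_q$. We show that a Galois
covering would have the same property, and then that it cannot exist.

\begin{proof}[Proof of Theorem~\ref{thm:nongalois}]
The curve $\X=\X_{p,n}$ is covered by $\HH_q$ over $\F_{q^2}$, by
Proposition~\ref{prop:covering} and the proof of
Theorem~\ref{thm:prime-field}(ii). Its genus $g$ satisfies $q=4pg+p$, so that
$2g-2=(q-5p)/(2p)$. In \eqref{eq:divu} we have $\kappa=p-1$, and $E$ is a
single point $P_1$. Since $du$ has degree $2g-2$, its divisor on $\X$ is
$(p-2)P_1+(2g-p)P_\infty$.

Suppose that $\phi:\HH_q\to\X$ is a Galois covering over $\K$, with group
$G$. Regard $u$ as a function on $\HH_q$. There
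\begin{equation}\label{eq:du}
 \dv(du)=(p-2)\phi^\ast P_1+(2g-p)\phi^\ast P_\infty+\Diff(\phi),
\end{equation}
and taking degrees gives
\begin{equation}\label{eq:RH}
 (q+1)(q-2)=\frac{q-5p}{2p}\,|G|+\deg\Diff(\phi).
\end{equation}
The poles of $u$ form one $G$-orbit $\Omega$. Put $s=|\Omega|$ and $e=|G|/s$.
Each pole has order $pe$.

\medskip
\noindent\emph{A pencil of plane curves.}
Put $\tau=2p^2+p$. We shall use the inequalities
\begin{equation}\label{eq:numerics}
 \begin{gathered}
 \tau<p^3,\qquad 2\tau<2g+p,\qquad (3p+1)\tau<q,\\
 (2p+1)(\tau+5p-2)<q-2.
 \end{gathered}
\end{equation}
It suffices to check them for $q=p^5$. For $p=3$ they read $21<27$, $42<43$,
$210<243$ and $238<241$; for $p\ge5$ they follow from $\tau<3p^2$. The last
one gives
\[
 \frac{(q+1-\tau)(q-5p)}{(q+1)(q-2)}
 >1-\frac{\tau+5p-2}{q-2}>\frac{2p}{2p+1}.
\]
By \eqref{eq:RH}, therefore,
\begin{equation}\label{eq:degree}
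 \deg u=pse\le\frac{2p^2(q+1)(q-2)}{q-5p}<\tau(q+1-\tau).
\end{equation}
Lemma~\ref{lem:pencil} gives $u=A/B$, with coprime forms of degree $\ell$,
where
\begin{equation}\label{eq:pencil}
 \ell<\tau,\qquad \ell(q+1-\ell)\le pse.
\end{equation}

At a point $Q\in\Omega$ we use affine coordinates $\xi,\eta$ centred at $Q$
in which $T_Q$ is the line $\eta=0$. Then $\xi$ is a local parameter, and
$\eta\equiv0\pmod{\xi^q}$ by (H1). So every polynomial $C(\xi,\eta)$ is
congruent to $C_0=C(\xi,0)$ modulo $\xi^q$. In particular,
\begin{equation}\label{eq:order}
 v_Q(C)\le\deg C\qquad\text{if }\eta\nmid C\text{ and }\deg C<q.
\end{equation}

\medskip
\noindent\emph{The tangents at the poles divide $B$.}
Suppose that $\eta\nmid B$ at some $Q\in\Omega$. Then
$pe\le v_Q(B)\le\ell$, and \eqref{eq:pencil} gives
\[
 e\le2p,\qquad s\ge q+1-\ell.
\]
Since $p\mid q$, congruences modulo $\xi^q$ may be differentiated. Hence
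\[
 B^2\,\frac{du}{d\xi}\equiv A_0'B_0-A_0B_0'\pmod{\xi^q}.
\]
Let $\delta$ be the different exponent of $\phi$ at $Q$. By \eqref{eq:du},
the left side has order $2v_Q(B)+e(2g-p)+\delta\ge2g+p$. The right side is a
polynomial in $\xi$ of degree less than $2\ell$, and $2\ell<2g+p<q$. So the
right side is zero, and the left side has order at least $q$. As
$2v_Q(B)<2g+p$ and $q=4pg+p$, we get
\begin{equation}\label{eq:jump}
 2g(2p-1)<e(2g-p)+\delta.
\end{equation}

If $p\nmid e$, then $\delta=e-1$. If $p\mid e$, then $Q$ is rational by (H4).
We may then take $Q=Q_\infty$ and apply Lemma~\ref{lem:stabilizer} to its
stabilizer in $G$. Since $s>q/2$, equation \eqref{eq:RH} gives $\delta<2q$,
so $k=0$. In both cases $\delta<2e$. The right side of \eqref{eq:jump} is
thus less than $2ge$, and so $e=2p$.

Consequently $a=2$ and $j=1$. The involution $[-1,0,0]\in G$ fixes pointwise
its axis $X=0$, which contains $q+1$ points of $\HH_q$. Its conjugates under
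$U$ have as axes the $p$ lines $X=b$, $b\in V$, all passing through $Q$. Let
$I$ be the number of its conjugates in $G$. Every point of $\Omega$ lies on
at least $p$ axes, and two distinct lines meet only once. Hence
\[
 I^2\ge p(p-1)s>2p(p^5-p^3)\ge16p^4.
\]
On the other hand, each conjugate contributes $q+1$ to the degree of the
different. So \eqref{eq:RH} yields
\[
 (q+1)(q-2)\ge s(q-5p)+I(q+1)\ge(q+1)(q-5p-\ell+I).
\]
Thus $I<\ell+5p<2p^2+6p\le4p^2$, a contradiction.

\medskip
\noindent\emph{There is only one pole.}
We now know that $B$ is divisible by $s$ distinct linear forms, so
$s\le\ell<p^3$. By \eqref{eq:pencil} we have $pe\ge q+1-\ell>p^5-p^3$, whence
\begin{equation}\label{eq:large}
 e>p^2(p^2-1)>p^3>s.
\end{equation}
Fix $Q\in\Omega$, and let $S$ be its stabilizer in $G$. Since $|S|=e>s$,
every point of $\Omega$ is fixed by a nontrivial element of $S$.

Suppose that $Q$ is not rational. By (H4), $s\le3$ and $e\mid q^2-q+1$. Write
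$B=\eta^\mu C$ with $\eta\nmid C$; here $1\le\mu\le\ell$ and $\eta\nmid A$.
By (H1) and \eqref{eq:order},
\[
 pe=\mu q+\nu,\qquad \nu=v_Q(C)-v_Q(A)\in[-\ell,\ell-\mu].
\]
Reducing $\mu^2(q^2-q+1)$ modulo $e$, we see that $e$ divides the positive
integer
\[
 \nu(\nu+\mu)+\mu^2\le\ell(\ell-\mu)+\mu^2\le\ell^2.
\]
Then \eqref{eq:pencil} gives $q+1-\ell\le3p\ell$, contrary to
\eqref{eq:numerics}.

So we may take $Q=Q_\infty$ and use the notation \eqref{eq:data}. Suppose
that $j=0$. By Lemma~\ref{lem:stabilizer}(i), $\Omega$ lies on the line
$X=0$. The group $G$ preserves this line, because either $\Omega$ spans it or
$G=S$. Hence $G$ also fixes $(1:0:0)$, the common point of the tangents at
the points of $\HH_q$ on this line. It follows that $G$ commutes with the
automorphisms $(X,Y)\mapsto(\zeta X,Y)$, $\zeta^{q+1}=1$. These therefore act
on $\X$, and they act trivially by Theorem~\ref{thm:prime-field}. Then
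$\K(\X)\subseteq\K(Y)$, which is impossible since $g>0$.

Hence $j\ge1$ and $a\le p^j-1$, so $e\le|U|(|U|-1)$. Now \eqref{eq:large}
gives $|U|\ge p^3>s$. As $U$ acts freely on the affine points, we conclude
that $\Omega=\{Q_\infty\}$ and $G=S$.

\medskip
\noindent\emph{The genus equation.}
By (H2), $u=\Phi(X,Y)$ for a polynomial $\Phi$ with $\deg_Y\Phi<q$, all of
whose monomials have pole order at most $pe$. By \eqref{eq:degree},
$pe<\tau q<q^2$. Since $dY=X^q\,dX$, we have
\[
 du=(\Phi_X+X^q\Phi_Y)\,dX.
\]
If $\Phi_Y\ne0$, the function in parentheses has a pole of order at least
$q^2$. Then $du$ has a pole at $Q_\infty$, contrary to \eqref{eq:du}. So
$du=\Phi_X\,dX$ has fewer than $pe$ affine zeros, counted with multiplicity.
By \eqref{eq:du} and Lemma~\ref{lem:stabilizer}(ii), it has at least
$(p-2)e+\rho q$. Thus $\rho<2e/q<2\tau/p=4p+2$. Since $p\mid\rho$, we obtain
\[
 \rho\le4p.
\]

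Lemma~\ref{lem:stabilizer}(iii), with $2g=(q-p)/(2p)$, reads
\begin{equation}\label{eq:final}
 ap^{j-1}(q-p)=2(p^{m-k}-1)(q-\rho).
\end{equation}
In particular $k<m$. If $\rho=0$, then $d=1$ and $a$ is odd. Comparing the
parts prime to $p$ in \eqref{eq:final} gives $a=2(p^{m-k}-1)/(p^{m-1}-1)$.
This number lies strictly between $2p$ and $2p+1$ for $k=0$, equals $2$ for
$k=1$, and is less than $1$ for $k\ge2$. It is never an odd integer.

Therefore $p\le p^j\le\rho\le4p$, so $j\le2$ and $a\le p^2-1$. By
\eqref{eq:final}, $q-\rho$ divides $ap^{j-1}(\rho-p)$, while
\[
 0\le ap^{j-1}(\rho-p)\le3p^2(p^2-1)<p^5-4p\le q-\rho.
\]
Hence $\rho=p$ and $j=1$. Now \eqref{eq:final} gives
$a=2(p^{m-k}-1)\ge2(p-1)$, whereas $a$ divides $p-1$. This contradiction
shows that $\phi$ does not exist.
\end{proof}

\end{document}
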